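\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fpt}{\mathrm{FPT}}
\newcommand{\swone}{\#\mathrm{W}[1]}
\newcommand{\ee}{\mathbf{e}}

\title{Few Candidates, Arbitrary Prices:\\ Counting Briberies Exactly and Approximately}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of ways to make a candidate win an election within a
budget, when every voter has his or her own prices. For the
parameterization by the number of candidates, we show that exact counting
is $\swone$-hard for every nontrivial scoring rule, whereas approximate
counting is fixed-parameter tractable for arbitrary binary-encoded prices
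and every voting rule definable in Presburger arithmetic. The same
separation holds for winning probabilities under independent noise.
\end{abstract}

\section{Introduction}

Imagine a town that chooses its mayor by Borda voting, with six candidates
and fifty thousand ballots. After the count, an auditor is asked how safe
the result is. The ballots are not equally reliable: some were cast on a
machine, some were filled in by hand, and a few are barely legible. So, for
each ballot and each pair of candidates, the auditor sets a price that says
how implausible it is that this pair was recorded in the wrong order.
Deciding if some set of errors of total price at most $r$ makes the
runner-up win is the \textsc{Swap-Bribery} problem of Elkind, Faliszewski,
and Slinko~\cite{efs}. A positive answer, however, does not tell us if
there is one such set or if most sets have this effect. Boehmer, Bredereck,
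Faliszewski, and Niedermeier~\cite{bbfn} proposed to measure the robustness
of winners by counting these sets.

In our example, as in many real elections, the voters are numerous and the
number $m$ of candidates is small. For the decision problem, this case is
well understood. If all voters have the same prices, then Lenstra's
theorem~\cite{len} gives an algorithm that is fixed-parameter tractable
($\fpt$) with respect to $m$~\cite{ds}. Individual prices were much more
difficult. They were posed as a research challenge by Bredereck et
al.~\cite{nine} and were eventually handled by Knop, Kouteck\'y, and
Mnich~\cite{kkm}, using $n$-fold integer programming. For counting, Boehmer
et al.\ observed that the known analogs of these tools have running times
whose degree grows with $m$, and they left this parameterization open.

We resolve the question for individual prices. The theorem of Knop et al.\
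has no exact counting analog, even for Plurality, unless $\swone$-hard
problems are in $\fpt$. Yet it has an approximate one, for essentially all
standard voting rules. Our approximations have \emph{relative} error, so
they remain informative when the successful briberies form an exponentially
small fraction of all briberies and direct sampling finds none of them.

\subsection{Main Contributions}

Our results are as follows (see also Table~\ref{tab}).
\begin{enumerate}
\item For every nontrivial scoring rule, \textsc{\#Swap-Bribery} is
  $\swone$-hard with respect to $m$, even for unary prices. Under the
  Exponential Time Hypothesis (ETH), the exponent $O(m)$ of the obvious
  dynamic program is optimal. The same holds for computing the probability
  that a candidate wins when the voters are independent.
\item For every rule definable in Presburger arithmetic, the number of
  successful briberies of cost at most $r$ has a randomized
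  $(1\pm\eps)$-approximation in time $f(m)\cdot(|I|/\eps)^{O(1)}$, where
  $|I|$ is the input length. The prices may be arbitrary, individual, and
  encoded in binary. This is our main result. It covers all scoring rules,
  Copeland, Maximin, Bucklin, STV, Schulze, Kemeny, Dodgson, and Young,
  and it applies equally to shift bribery and to priced voter control.
\item For unary prices and for winning probabilities, our algorithm is
  deterministic and polylogarithmic in $1/\eps$. Under ETH, the exponent
  of the logarithm has to grow with $m$.
\end{enumerate}
The algorithms solve a general problem, namely counting the solutions of a
multiple-choice integer program with a few constraints on how often each
choice is made and one knapsack constraint with arbitrary coefficients.
Some proofs are in the appendix.

\begin{table}
\centering\small
\begin{tabular}{r|c|cc}
\toprule
 & decision & exact counting & approximate counting\\
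\midrule
binary prices & $\fpt$ & $\#\mathrm{P}$-hard for $m=2$ & $\fpt$, randomized\\
unary prices & $\fpt$ & $\swone$-hard & $\fpt$, deterministic\\
independent noise & $\fpt$ & $\swone$-hard & $\fpt$, deterministic\\
\bottomrule
\end{tabular}
\caption{\label{tab}Nontrivial scoring rules, parameterized by the number
of candidates. The decision results are known~\cite{kkm}, and the
$\#\mathrm{P}$-hardness is inherited from \textsc{\#Knapsack}. The other
entries are shown here, and the last column holds for all linear rules.}
\end{table}

\subsection{Related Work}

Winning probabilities were studied by Hazon et al.~\cite{haz}, Bachrach et
al.~\cite{bbf}, Wojtas and Faliszewski~\cite{wf}, Kenig and
Kimelfeld~\cite{kk}, and Baumeister and Hogrebe~\cite{bh}. For a constant
number of candidates, Hazon et al.\ compute them by dynamic programming,
with a polynomial whose degree depends on $m$. Kenig and Kimelfeld
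approximate the probability of \emph{losing}, which is a union of simple
events. Winning is an intersection of such events, and if $m$ is unbounded,
then for Borda it is NP-hard even to tell if a successful bribery
exists~\cite{efs}. The recent approximation schemes for common bases of two
matroids~\cite{oai,cl} capture the winning condition of Plurality, but they
do not provide for a budget or for general rules.

For two candidates, our problem already contains \textsc{\#Knapsack}, which
has several approximation schemes~\cite{ms,dyer,gkm}. From Dyer~\cite{dyer}
we take the idea of rounding the costs and charging the surplus to true
solutions. Exponential tilting followed by Fourier inversion is a classic
method in probability. Chen, Ma, Mao, and Zhang~\cite{cmmz} recently used
it for \textsc{\#Knapsack}, together with the Frank--Tardos theorem and
sums over lattice points, as we do. They also obtain polylogarithmic
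dependence on $1/\eps$ for a fixed number of distinct item sizes. The
Fourier sparsity of sums of independent categorical vectors is due to
Diakonikolas et al.~\cite{dks} and Daskalakis et al.~\cite{ddkt}, who use
it for additive approximations. Our hardness proof starts from a standard
encoding by non-averaging sets (see, e.g., Jansen et al.~\cite{jkms}).

The new algorithmic ingredients are a bound on the loss caused by tilting
under a budget (Lemmas~\ref{lem:mid} and~\ref{lem:tight}), a way to cover
all winning outcomes with few tilts (Lemma~\ref{lem:cover}), and a
reduction from binary to unary prices (Section~\ref{sec:binary}).

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. Logarithms are binary unless written as
$\ln$.\medskip

\noindent\textbf{Elections and Voting Rules.}\quad
An election has $m$ candidates and $n$ voters, each of whom ranks the
candidates. Its \emph{tally} records how often each of the $m!$ rankings
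occurs. We allow tied winners. A \emph{scoring rule} is given by integers
$s_1\ge\dots\ge s_m$, computable from $m$. A candidate gets $s_j$ points
for each vote that ranks him or her in position $j$, and the candidates
with most points win. The rule is \emph{nontrivial} if $s_1>s_m$ for all
$m\ge2$.

We call a rule \emph{linear} if, given $m$ and a candidate $p$, we can
compute a first-order formula over $(\Z,+,\le)$ that defines the tallies in
which $p$ wins. Scoring rules, Copeland, Maximin, Bucklin, STV, Schulze,
and Kemeny are linear because, for each $m$, their outcomes depend on the
signs of finitely many linear forms in the tally. Dodgson and Young are
linear because their scores are optima of integer programs whose matrices
depend only on $m$.\medskip

\noindent\textbf{Bribery and Noise.}\quad
In \textsc{\#Priced-Bribery}, each voter comes with a list of ballots
(possibly including abstention) and a nonnegative integer cost for each. We
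are also given a candidate $p$ and a budget $r$. We count the ways to pick
one ballot per voter so that the total cost is at most $r$ and $p$ wins.
\textsc{\#Swap-Bribery} is the case where each voter has a vote and a price
for each pair of candidates, and a ballot costs the total price of the
pairs on which it disagrees with this vote. The counting variants of shift
bribery and of priced control by adding or deleting voters are special
cases as well. In \textsc{Winning-Probability}, each voter independently
draws a ballot from his or her own rational distribution, and we ask for
the probability that $p$ wins.

Boehmer et al.~\cite{bbfn} count briberies of cost exactly $r$. For unary
prices and exact counting, the two conventions are equivalent. For binary
prices, theirs makes it NP-hard to tell if the answer is zero, already for
$m=2$, by a reduction from \textsc{Subset Sum}.\medskip

\noindent\textbf{Selection Instances.}\quad
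A \emph{selection instance} $I$ has $n$ agents and $T$ types. Agent $i$ has
a nonempty set $O_i\subseteq[T]$ of \emph{options}, and option $t\in O_i$
has a rational weight $w_{it}>0$ and an integer cost $c_{it}\ge0$. There is
also an integer budget $r\ge0$ and a \emph{target set}
\[
K=\{y\in\Z^T : Ay\le b,\ (y\bmod M)\in\Xi\},
\]
where $A\in\Z^{q\times T}$, $b\in\Z^q$, and $\Xi\subseteq(\Z/M\Z)^T$.
Numbers are encoded in binary unless we say otherwise. The parameter is
$\kappa=T+q+M$. We assume that the length $|I|$ is at least $8$ and exceeds
both $T$ and the total number of options.

A \emph{selection} $x\in O_1\times\dots\times O_n$ has weight
$w(x)=\prod_i w_{i,x_i}$ and cost $c(x)=\sum_i c_{i,x_i}$. Its histogram
$h(x)$ records how many agents pick each type. In general, a
\emph{histogram} is a vector in $\Z_{\ge0}^T$ with sum $n$. A selection is
a \emph{solution} if $h(x)\in K$ and $c(x)\le r$. We put
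\[
N(y)=\sum_{x:\ h(x)=y,\ c(x)\le r}w(x),\qquad Z=\sum_{y\in K}N(y).
\]
An instance is \emph{unweighted} if all weights are $1$, and it is
\emph{free} if all costs are $0$.\medskip

\noindent\textbf{Counting Complexity.}\quad
We use parameterized Turing reductions. Counting $k$-cliques in an
$N$-vertex graph is $\swone$-hard~\cite{fg}, and under ETH it cannot be
done in time $f(k)N^{o(k)}$~\cite{chkx}.

Let $\eps\in(0,1)$ be the desired relative error. A quantity is
\emph{small} if it is at most $(\log(|I|/\eps))^{g(\kappa)}$ for a
computable function $g$. Small quantities are closed under sums, products,
and powers whose exponents depend only on $\kappa$. A computation is
\emph{fast} if its time is a small quantity times $|I|^{O(1)}$. Since
$(\log x)^g\le g^{O(g)}x$, a fast computation takes time
$f(\kappa)|I|^{O(1)}/\eps$.\medskip

\noindent\textbf{Tools.}\quad We use the following results.
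\begin{description}
\item[(T1)] Given $a\in\mathbb{Q}^d$ and an integer $N\ge 2$, one can find
  in polynomial time $\bar a\in\Z^d$ with
  $\|\bar a\|_\infty\le2^{4d^3}N^{d(d+2)}$ such that $a\cdot v$ and
  $\bar a\cdot v$ have the same sign for all $v\in\Z^d$ with
  $\|v\|_1<N$~\cite{ft}. Taking $v=(y,1)$, we can \emph{shorten} any linear
  inequality, strict or not, to a non-strict one that has small encoding
  length and holds for the same histograms $y$.
\item[(T2)] Let $Q\subseteq\mathbb{R}^d$ be a polytope given by
  inequalities of total length at most $L$. In time $(L+2)^{g(d)}$, for a
  computable $g$, one can optimize a linear function of length at most $L$
  over $Q\cap\Z^d$~\cite{len} and sum a monomial of degree at most $L$ over
  $Q\cap\Z^d$~\cite{bar,dhkw}. This is fast if $L$ is small and $d$ depends
  only on $\kappa$.
\item[(T3)] Every nonnegative $n\times n$ matrix $B$ satisfies the van der
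  Waerden bound, in the form given by Gurvits~\cite{gur}:
  \[
  \operatorname{per}B\ge\frac{n!}{n^n}\,\inf_{u>0}
  \frac{\prod_i\sum_jB_{ij}u_j}{\prod_ju_j}.
  \]
\end{description}

\section{Algorithms and Complexity Results}\label{sec:results}

We first rule out exact counting. Then we state the approximation theorems
and develop the structure that they share. Finally, we deal with binary
prices.

\subsection{Exact Counting}

For binary prices, hardness is immediate. Take two candidates, one
supporter of $p$'s rival for each item of a knapsack instance, priced at
the item's size, and equally many supporters of $p$ who cannot be bribed.
Then $p$ always wins and we count knapsack solutions. For unary prices, and
for winning probabilities, dynamic programming over score vectors runs in
time $f(m)|I|^{O(m)}$. We show that this is optimal.

\begin{theorem}\label{thm:hard}
For every nontrivial scoring rule, \textsc{\#Swap-Bribery} with unary
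prices and \textsc{Winning-Probability} are $\swone$-hard with respect to
$m$. Under ETH, neither can be solved in time $f(m)|I|^{o(m)}$.
\end{theorem}

\begin{proof}
We count the $k$-cliques of a graph $G$ with vertex set $[N]$, where
$2\le k\le N$, using elections with $2k+2$ candidates.

\paragraph{Step 1: Circulations.}
Let $u(a)=a+(kN+1)a^2$ for $a\in[N]$. If $u(a_1)+\dots+u(a_k)=k\,u(a)$,
then reducing modulo $kN+1$ gives $\sum_j a_j=ka$. Hence
$\sum_j a_j^2=ka^2$, and so all $a_j$ equal $a$. Put $B=k\,u(N)+1$ and
$D=B^2$. We form a digraph with nodes $H,L_1,\dots,L_k,R_1,\dots,R_k$ and
the following $E=k^2+2k$ arcs, each with a set of allowed values.
\begin{enumerate}
\item Arc $L_i\to R_j$ allows $u(a)+B\,u(b)$, where $a=b$ if $i=j$, and
  $\{a,b\}$ is an edge of $G$ if $i\ne j$.
\item Arc $H\to L_i$ allows $k\,u(a)+Bv$, where $a\in[N]$ and $0\le v<B$.
\item Arc $R_j\to H$ allows $v+Bk\,u(b)$, where $b\in[N]$ and $0\le v<B$.
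\end{enumerate}
All allowed values lie in $[D-1]$. Choose allowed values on the arcs of the
first kind. Adding $k$ of them causes no carries in base $B$. So flow can
be conserved at $L_i$ if and only if its outgoing arcs agree on $a$, and at
$R_j$ if and only if its incoming arcs agree on $b$. In this case the
remaining values are determined. Thus the circulations with allowed values
correspond to the ordered $k$-cliques.

For a family $F=(F_e)$ of polynomials in $X$, indexed by the arcs, let
\[
\Lambda(F)=\sum_{v}\prod_e\,[X^{v_e}]F_e,
\]
where $v$ ranges over all nonnegative integer circulations. This function
is linear in each $F_e$. Let $f_e$ be the sum of $X^v$ over the values $v$
allowed on $e$. We want to find $\Lambda(f)$, which is at most $N^k$. By
Chinese remaindering, it suffices to find it modulo each of the $k$
smallest primes above $D$. These primes are bounded by a polynomial in $N$.

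\paragraph{Step 2: Linear factors.}
Fix such a prime $\varrho$. The $D$ polynomials
$\prod_{l\in[D]\setminus\{j\}}(1+lX)$, for $j\in[D]$, form a basis of the
polynomials of degree below $D$ over $\mathbb{F}_\varrho$, as one sees by
evaluating them at the points $-1/j$. So we can compute integers
$\sigma_{ej}$ with
\[
X\sum_{j\in[D]}\sigma_{ej}\prod_{l\in[D]\setminus\{j\}}(1+lX)\equiv f_e\pmod\varrho .
\]
Let $A_e=\prod_{j\in[D]}(1+(j+\varrho\sigma_{ej})X)$ and
$A^\circ=\prod_{j\in[D]}(1+jX)$. Then
$A_e-A^\circ\equiv\varrho f_e\pmod{\varrho^2}$. This remains true if we
replace the coefficient of $X$ in each factor by a number congruent to it
modulo $\varrho^2$. We fix a primitive root $\omega$ modulo $\varrho^2$ and
use numbers of the form $\omega^c$ with $1\le c<\varrho^2$. By
multilinearity,
\[
\varrho^{-E}\Lambda\bigl((A_e-A^\circ)_e\bigr)\equiv\Lambda(f)\pmod\varrho,
\]
and $\Lambda((A_e-A^\circ)_e)$ is a signed sum of $2^E$ values
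$\Lambda(F)$, where each $F_e$ is a product of factors $1+\omega^cX$. It
remains to compute one such value.

\paragraph{Step 3: The election.}
The candidates are the nodes and $p$. Choose a position $j$ with
$s_j>s_{j+1}$. For each arc $e$ and each factor $1+\omega^cX$ of $F_e$, we
add an \emph{active} voter who ranks the tail of $e$ in position $j$ and
its head in position $j+1$. We also add $m-1$ voters whose votes are the
other cyclic shifts of this ranking. Now all candidates have equal scores.

The only permitted change is that an active voter swaps positions $j$ and
$j+1$. This moves $s_j-s_{j+1}$ points along the arc. Since $p$ always has
the average score, $p$ wins if and only if all scores stay equal, that is,
if and only if the numbers of swaps on the arcs form a circulation.

If each active voter swaps with probability $\omega^c/(1+\omega^c)$, then
$p$ wins with probability $\Lambda(F)/\prod(1+\omega^c)$, where the product
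is over the active voters. For \textsc{\#Swap-Bribery}, the permitted swap
has price $c$, and every other swap has price $C+1$, where $C$ is the sum
of the prices of the permitted swaps. If $Z_r$ is the answer for budget $r$
and $Z_{-1}=0$, then $\Lambda(F)=\sum_{r=0}^C\omega^r(Z_r-Z_{r-1})$.

All queries have size $N^{O(1)}$ and $m=2k+2$, and there are
$2^EN^{O(1)}$ of them. Both claims follow.
\end{proof}

\subsection{Approximate Counting}

Our two algorithmic results are as follows.

\begin{theorem}\label{thm:main}
There is a randomized algorithm that, given an unweighted selection
instance with binary costs and $\eps\in(0,1)$, runs in time
$f(\kappa)(|I|/\eps)^{O(1)}$ and, with probability at least $3/4$, returns
$Z$ up to relative error $\eps$.
\end{theorem}

\begin{theorem}\label{thm:det}
If a selection instance is free, or is unweighted and has unary costs, then
$Z$ can be computed up to relative error $\eps$ deterministically, in time
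$(\log(|I|/\eps))^{g(\kappa)}|I|^{O(1)}$.
\end{theorem}

\begin{corollary}\label{cor}
For every linear rule, \textsc{\#Priced-Bribery} with binary costs has a
randomized approximation scheme with running time $f(m)(|I|/\eps)^{O(1)}$.
For unary costs, and for \textsc{Winning-Probability}, there is a
deterministic one with running time $(\log(|I|/\eps))^{g(m)}|I|^{O(1)}$.
\end{corollary}

\begin{proof}
The agents are the voters and the types are the ballots. For
\textsc{Winning-Probability}, the weights are the nonzero probabilities. By
quantifier elimination, the tallies where $p$ wins are described by a
Boolean combination of linear inequalities and congruences, computable from
$m$. Each truth assignment to the inequalities gives a target set. These
sets are disjoint, so we add up the results (for Theorem~\ref{thm:main},
after reducing the failure probability by taking medians).
\end{proof}

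Negating the formula gives the destructive variants. A scoring vector may
even be part of the input, in binary, because $A$ and $b$ are arbitrary.
The answers in Theorem~\ref{thm:hard} have polynomially many bits, so under
ETH the deterministic bound in Corollary~\ref{cor} cannot be improved to
$f(m)(\log(|I|/\eps))^{o(m)}|I|^{O(1)}$.

Both algorithms replace the hard constraints by product distributions. A
\emph{tilt} is a pair $(\lambda,\mu)$ with $\lambda\in\mathbb{R}^T$ and
$\mu\ge0$. It defines the distribution $P$ under which the agents are
independent and $P_i(t)$ is proportional to
$w_{it}e^{\lambda_t-\mu c_{it}}$. It also defines the function
\[
U_{\lambda,\mu}(y)=e^{\mu r-\lambda\cdot y}\prod_i\sum_{t\in O_i}w_{it}e^{\lambda_t-\mu c_{it}}.
\]
Every selection $x$ satisfies
\begin{equation}\label{eq:tilt}
w(x)=U_{\lambda,\mu}(h(x))\cdot P(x)\cdot e^{-\mu(r-c(x))},
\end{equation}
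so $N(y)\le U_{\lambda,\mu}(y)$. We show that the best tilt overestimates
$N(y)$ by a factor of at most $|I|^{O(T^3)}$. We cannot afford this factor
as a number of samples, but its logarithm is small. The key fact is that
the number of affordable selections is nearly log-concave in the budget.

\begin{lemma}\label{lem:mid}
Fix an unweighted instance and a histogram $z$. Let $\nu(s)$ be the number
of selections with histogram $z$ and cost at most $s$, and let
$D=|I|^{7T^3}$. Then $\nu(s)\nu(s')\le D\,\nu\bigl((s+s')/2\bigr)^2$ for
all real $s,s'$.
\end{lemma}

\begin{proof}
We may assume that some selection has histogram $z$. Let $x^*$ be a
cheapest one. It solves a transportation problem, so by duality there are
numbers $\alpha_i,\beta_t$ such that $c_{it}-\alpha_i-\beta_t$ is
nonnegative for all options and is zero for $t=x^*_i$. Passing to these
costs shifts the costs of all selections with histogram $z$ equally. Hence
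we may assume that the costs are nonnegative and that $x^*$ costs nothing.

Let $u$ be a selection with histogram $z$ and let $J\subseteq[n]$. The arcs
$u_i\to x^*_i$ form a balanced digraph on $[T]$, which splits into simple
cycles. We \emph{repair} $u$ on $J$ by switching to $x^*$ on all cycles
that contain an agent from $J$. This preserves the histogram and changes at
most $T|J|$ agents. The result costs at most $\sum_{i\notin J}c_{i,u_i}$.

Now take selections $x,x'$ with histogram $z$ and costs at most $s$ and
$s'$, respectively. For $S\subseteq[n]$, let $u,u'$ be obtained by
interchanging $x_i$ and $x_i'$ for all $i\in S$. Call $S$ \emph{good} if
$h(u)=h(u')=z$ and there is a set $J$ of at most $2T^2$ agents outside of
which both $u$ and $u'$ cost at most $(s+s')/2$. We claim that a uniformly
random $S$ is good with probability at least $(2n^2)^{-T^2}$.

View each agent with $x_i\ne x_i'$ as an edge $\{x_i,x_i'\}$ of a
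multigraph on $[T]$. All degrees are even. Directing the edges from $u_i$
to $u_i'$ gives a uniformly random orientation, and $h(u)=h(u')=z$ holds
exactly when it is balanced. There are fewer than $T^2/2$ classes of
parallel edges. Set aside one edge from each class of odd size. These edges
form a graph with even degrees, so they receive a balanced orientation with
probability at least $2^{-T^2}$.

Consider a class with $2k\ge2$ remaining edges, between types $a$ and $b$.
With probability at least $1/(2k)$, the set $R$ of its agents with $u_i=a$
has size $k$, and then $R$ is a uniformly random $k$-subset. Let $d(R)$ be
the sum of $c_{i,u_i}-c_{i,u'_i}$ over the $2k$ agents. Place these agents
on a circle in random order, and let $R_1,\dots,R_{2k}$ be the sets of $k$
consecutive agents. Complementing a set negates $d$, so
$d(R_{j-1})\le0\le d(R_j)$ for some $j$, with indices taken cyclically.
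These two sets differ in two agents. We can write $d(R_j)=\rho+\eta$ and
$d(R_{j-1})=\rho-\eta$, where $\eta$ is the contribution of the two agents.
Then $|\rho|\le\eta$. Thus $R_j$ has the following property: after deleting
two suitable agents, the absolute value of the sum is at most the total
cost of these two agents in $x$ and $x'$. Each of the $2k$ sets is
uniformly distributed, so a random $R$ has this property with probability
at least $1/(2k)$.

The classes are independent, so all these events occur together with
probability at least $(2n^2)^{-T^2}$. In this case the orientation is
balanced. Let $J$ consist of the agents set aside and the two deleted
agents of each class, and let $\sigma$ be their total cost in $x$ and $x'$.
Outside $J$, the costs of $u$ and $u'$ add up to at most $s+s'-\sigma$ and
differ by at most $\sigma$. So both are at most $(s+s')/2$, which proves
the claim.

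By averaging, one set $S$ is good for at least an $|I|^{-3T^2}$ fraction of
the $\nu(s)\nu(s')$ pairs $(x,x')$. For this $S$, the map
$(x,x')\mapsto(u,u')$ is injective. Repairing $u$ and $u'$ on $J$ gives two
selections counted by $\nu((s+s')/2)$. Each repair changes at most $2T^3$
agents, so each pair of results arises at most $|I|^{4T^3}$ times.
\end{proof}

\begin{lemma}\label{lem:tight}
If an instance is free or unweighted and $N(z)>0$, then
$\inf_{\lambda,\mu}U_{\lambda,\mu}(z)\le|I|^{10T^3}N(z)$.
\end{lemma}

\begin{proof}
Let $W(\mu)=\sum_{x:h(x)=z}w(x)e^{\mu(r-c(x))}$. Form an $n\times n$ matrix
$B$ with $z_t$ columns for each type $t$. Their entry in row $i$ is
$w_{it}e^{-\mu c_{it}}$ if $t\in O_i$, and $0$ otherwise. Then
$\operatorname{per}B=e^{-\mu r}W(\mu)\prod_tz_t!$. Given $u>0$, let
$\sigma_t$ be the sum of $u_j$ over the columns of type $t$. By the AM--GM
inequality, $\prod_ju_j\le\prod_{t:z_t>0}(\sigma_t/z_t)^{z_t}$. Taking
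$\lambda_t=\ln\sigma_t$, and $\lambda_t\to-\infty$ if $z_t=0$, we get from
(T3) and Stirling's bounds that
\begin{equation}\label{eq:vdw}
W(\mu)\ge\frac{n!}{n^n}\prod_{t:z_t>0}\frac{z_t^{z_t}}{z_t!}\cdot\inf_\lambda U_{\lambda,\mu}(z)
\ge(e\sqrt n)^{-T}\inf_\lambda U_{\lambda,\mu}(z).
\end{equation}
As $e\sqrt n\le|I|$, it suffices to find $\mu$ with
$W(\mu)\le|I|^2D\,N(z)$. For a free instance we take $\mu=0$.

For an unweighted instance, let $F=\ln\nu$, on the half-line where $\nu>0$.
We first pass from midpoints to arbitrary convex combinations, following Ng
and Nikodem~\cite{nn}. Let $\Delta$ be the supremum of
\[
\alpha F(s)+(1-\alpha)F(s')-F(\alpha s+(1-\alpha)s')
\]
over all $s,s'$ and $\alpha\in[0,1]$. It is finite because $F$ is bounded.
By symmetry, we may take $\alpha\ge1/2$. Then $\alpha s+(1-\alpha)s'$ is
the midpoint of $s$ and $(2\alpha-1)s+(2-2\alpha)s'$. So
Lemma~\ref{lem:mid} gives $\Delta\le\frac12\ln D+\frac12\Delta$, that is,
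$\Delta\le\ln D$.

Let $\mu\ge0$ be the least number such that
\begin{equation}\label{eq:support}
F(s)\le F(r)+\ln D+\mu(s-r)
\end{equation}
for every $s>r$ that is the cost of a selection with histogram $z$. Then
\eqref{eq:support} also holds for $s\le r$. For $\mu=0$ or $s=r$ this
follows from monotonicity. Otherwise \eqref{eq:support} is tight for some
$s'>r$, and a violation at $s<r$ would put the chord between $s$ and $s'$
more than $\ln D$ above $F(r)$.

If $x$ is the $j$-th cheapest selection with histogram $z$, then
$\nu(c(x))\ge j$, so \eqref{eq:support} gives
$e^{\mu(r-c(x))}\le D\,N(z)/j$. Summing over $j\le T^n$, we obtain
$W(\mu)\le(1+n\ln T)D\,N(z)\le|I|^2D\,N(z)$.
\end{proof}

From now on, $\Gamma=|I|^{11T^3}$. A nearly optimal tilt can be found by
linear programming (see Appendix~\ref{app:lp}).

\begin{lemma}\label{lem:lp}
Given a free or unweighted instance and a histogram $z$, we can test in
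polynomial time if $N(z)>0$. If so, we can find a rational tilt with
$U_{\lambda,\mu}(z)\le\Gamma N(z)$. If not, we can find a rational
$\lambda$ such that $N(y)=0$ whenever $\lambda\cdot y\ge\lambda\cdot z$.
\end{lemma}

The target set may contain $n^{\Omega(T)}$ histograms, so we cannot find a
tilt for each of them. Fortunately, a tilt that is good for $z$ can serve
the whole halfspace $\lambda\cdot y\ge\lambda\cdot z$. We choose the points
$z$ using large lattice simplices, in the spirit of Lenstra~\cite{len}.

\begin{lemma}\label{lem:cover}
For a free or unweighted instance, there is a fast algorithm that
partitions the histograms in $K$ into a small number of \emph{cells}. Each
cell is the intersection of a polytope of small encoding length with a
residue class modulo $M\cdot T!$. A cell is either declared \emph{void},
and then $N$ vanishes on it, or it comes with a rational tilt and a point
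$z\in K$ such that $N(z)>0$ and, for all $y$ in the cell,
\[
\lambda\cdot y\ge\lambda\cdot z\qquad\text{and}\qquad
U_{\lambda,\mu}(y)\le U_{\lambda,\mu}(z)\le\Gamma Z .
\]
\end{lemma}

\begin{proof}
We shorten the inequalities of $K$ and treat each residue class modulo
$M\cdot T!$ separately. Let $S$ be the set of histograms in $K$ from this
class that are not yet covered. We keep $S$ described by inequalities of
small total length, so by (T2) we can optimize over it.

Suppose that $S$ is nonempty and has affine dimension $d\le T-1$. We find
affinely independent points $v_0,\dots,v_d\in S$ by repeatedly maximizing
and minimizing the linear functions that define the affine hull of the
points found so far. We measure volumes after projecting to $d$ coordinates
on which the affine hull of $S$ projects injectively. Each $d$-dimensional
polytope with vertices in $S$ then has volume between $1/d!$ and $n^d$.

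Let $\beta_0,\dots,\beta_d$ be the barycentric coordinates with respect to
the simplex $\Sigma$ with vertices $v_j$. As long as $|\beta_j(y)|>2$ for
some $j$ and some $y\in S$, we replace $v_j$ by $y$. This at least doubles
the volume of $\Sigma$, so it happens a small number of times. In the end,
\[
\operatorname{vol}(\operatorname{conv}S)\le4^dd!\operatorname{vol}(\Sigma).
\]

Let $z$ be the centroid of $\Sigma$. The vertices are congruent modulo
$M\cdot T!$ and $d+1$ divides $T!$, so $z$ is integral and congruent to
$v_0$ modulo $M$. By convexity, $z$ is a histogram in $K$. We apply
Lemma~\ref{lem:lp} to $z$, shorten the inequality
$\lambda\cdot y\ge\lambda\cdot z$, and remove the points that satisfy it
from $S$. They form a new cell, which we declare void if $N(z)=0$. The
required properties hold because $N(z)\le Z$.

If $\lambda\cdot y$ is constant on $S$, then $S$ becomes empty. Otherwise
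we use Gr\"unbaum's theorem~\cite{gru}, which says that a halfspace
containing the centroid of a convex body contains at least a $1/e$ fraction
of its volume. Applied to $\Sigma$, it shows that the volume of
$\operatorname{conv}S$ shrinks by a factor of at least
$1-1/(e\,4^dd!)$. So the dimension of $S$ drops after a small number of
rounds.
\end{proof}

By Lemma~\ref{lem:cover} and \eqref{eq:tilt}, a relative approximation of
$Z$ follows from an additive approximation of one expectation per cell,
with a small number of correct bits. For unary costs, we obtain these bits
by Fourier inversion. This proves Theorem~\ref{thm:det}, and the details
are in Appendix~\ref{app:det}.

\subsection{Binary Prices}\label{sec:binary}

It is tempting to round the costs and appeal to Theorem~\ref{thm:det}. The
difficulty is that rounding admits selections that are slightly over
budget. To make such a selection affordable without changing its histogram,
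we may have to move $T$ agents along a cycle, so these selections may
outnumber the solutions by a factor of $n^{\Omega(T)}$. We therefore
classify the solutions by how much can be saved by moving only \emph{two}
agents. If the saving is about $\delta$, then we can afford rounding errors
of total size $\delta$. At the same time, the absence of larger savings
forces the costs to be nearly linear in a refined histogram, so unary
numbers suffice for the rest.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:cover}. If all cells are void, we return $0$.
Otherwise $Z>0$, and we give a fast construction of sets $A_1,\dots,A_J$ of
selections with the following properties:
\begin{enumerate}
\item[(a)] each $A_j$ is the set of solutions of an unweighted instance
  with unary costs, whose parameter is bounded by a function of $\kappa$;
\item[(b)] $|A_j|\le Z$ for each $j$;
\item[(c)] their union contains at least $(1-\eps/4)Z$ solutions of $I$.
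\end{enumerate}

For $s,t\in O_i$, let $d_i(s,t)=c_{it}-c_{is}$. Suppose that $x_i=s$ and
$x_j=t$, where $s\ne t$, $t\in O_i$, and $s\in O_j$. Then $i$ and $j$ can
\emph{exchange} their options. This preserves the histogram and lowers the
cost by the \emph{gain} $-d_i(s,t)-d_j(t,s)$. The \emph{defect} of $x$ is
the largest gain of an exchange, or $0$ if no gain is positive. Every
defect lies in $[\delta,2\delta]$ for one of polynomially many values
$\delta\in\{0,1,2,4,\dots\}$.

\paragraph{Step 1: Typical solutions.}
Let $C$ be the number of cells and let
$\ell=\lceil2T\ln(4T^2\Gamma C/\eps)\rceil$, which is small. Fix a cell
that is not void, and let $P$ be the distribution of its tilt. For each
agent we choose a \emph{base option} $o_i$ with $P_i(o_i)\ge1/(2T)$. For
each ordered pair $(s,t)$ of distinct types, we list the agents with
$o_i=s$ and $t\in O_i$ in nondecreasing order of $d_i(s,t)$. We \emph{mark}
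the first $\ell$ agents of each list, or all of them if there are fewer. At
most $T^2\ell$ agents are marked.

A selection is \emph{typical} if, on every list of length at least $\ell$,
one of the first $\ell$ agents picks his or her base option. Under $P$,
this fails with probability at most $T^2e^{-\ell/(2T)}$. By
\eqref{eq:tilt}, every solution $x$ with histogram in the cell has
$P(x)\ge1/(\Gamma Z)$. So at most $\eps Z/(4C)$ of these solutions are not
typical. It suffices to cover the typical solutions of each cell.

\paragraph{Step 2: Patterns.}
Fix the cell and $\delta$. A \emph{pattern} consists of nonempty sets
$O_i'\subseteq O_i$, a class $k(i)$ for each agent, out of $2T$ classes,
and integers $\beta_i$ and $\alpha_{k,t}$ such that
\begin{equation}\label{eq:pattern}
\rho_{it}:=c_{it}-\beta_i-\alpha_{k(i),t}\in[0,2\delta]
\qquad\text{for all $i$ and all $t\in O_i'$.}
\end{equation}
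A selection \emph{fits} the pattern if $x_i\in O'_i$ for all $i$. We list a
small number of patterns so that every typical selection $x$ with defect at
most $2\delta$ fits one of them.

First consider an unmarked agent $i$ with $o_i=s$. For $t\in O_i\setminus
\{s\}$, this agent is on the list $(s,t)$ after position $\ell$. Let
$\theta_{st}$ be the value $d_j(s,t)$ of the $\ell$-th agent $j$ on this
list, so that $d_i(s,t)\ge\theta_{st}$. If $x_i=t$ then, as $x$ is typical,
$i$ can exchange with one of the first $\ell$ agents on the list, with a
gain of at least $d_i(s,t)-\theta_{st}$. Hence $x_i$ belongs to
\[
O_i'=\{s\}\cup\{t\in O_i\setminus\{s\}:d_i(s,t)\le\theta_{st}+2\delta\}.
\]
We put $i$ in the class $k=(\text{unmarked},s)$ and set $\beta_i=c_{is}$,
$\alpha_{k,s}=0$, and $\alpha_{k,t}=\theta_{st}$. Then \eqref{eq:pattern}
holds for $i$.

For the marked agents, we guess for each pair $(s,t)$ the number
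\[
\eta_{st}=\min\{d_i(s,t): i\text{ is marked},\ x_i=s,\ t\in O_i\},
\]
where $\min\emptyset=\infty$. There are at most $(T^2\ell+1)^{T^2}$
guesses, which is a small number. If $\eta_{st}$ and $\eta_{ts}$ are
finite, then $-\eta_{st}-\eta_{ts}$ is the gain of an exchange. So we only
keep guesses with $\eta_{st}+\eta_{ts}\ge-2\delta$ for all $s\ne t$. For a
marked agent $i$, let
\[
O_i'=\{s\in O_i: d_i(s,t)\ge\eta_{st}\text{ for all }t\in O_i\setminus\{s\}\}.
\]
For the correct guess, $x_i\in O_i'$. We discard guesses that make one of
these sets empty. For distinct $s,t\in O_i'$, we have
\[
\eta_{st}\le d_i(s,t)\le-\eta_{ts}\le\eta_{st}+2\delta .
\]
We put $i$ in the class $k=(\text{marked},s)$, where $s=\min O_i'$, and set
$\beta_i=c_{is}$, $\alpha_{k,s}=0$, and $\alpha_{k,t}=\eta_{st}$. Again
\eqref{eq:pattern} holds. Entries $\alpha_{k,t}$ that no agent uses are set
to $0$.

\paragraph{Step 3: Rounding.}
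Fix a pattern. We give option $t$ of agent $i$ the \emph{refined type}
$(k(i),t)$, so there are $2T^2$ refined types. The condition $h(x)\in K$
defines a target set for the refined histogram, with the same $q$ and $M$.
Moreover,
\[
L(x)=\sum_i\bigl(\beta_i+\alpha_{k(i),x_i}\bigr)
\]
is an affine function of the refined histogram.

If $\delta=0$, then $c(x)=L(x)$ for all selections that fit the pattern. So
the solutions of $I$ that fit it are the solutions of an instance with zero
costs and one additional inequality. We add this set to our list.

If $\delta>0$, let $c'_{it}=\lfloor n\rho_{it}/\delta\rfloor\le2n$ and
$\hat c(x)=L(x)+(\delta/n)\,c'(x)$. For selections that fit the pattern,
\[
\hat c(x)\le c(x)\le\hat c(x)+\delta .
\]
We go over all exchanges $(i,j,s,t)$ with gain at least $\delta$. For each,
let $A$ be the set of selections that fit the pattern and satisfy $x_i=s$,
$x_j=t$, $h(x)\in K$, and $\hat c(x)\le r$. Every solution that fits the
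pattern and has defect at least $\delta$ lies in one of these sets.
Performing the exchange maps $A$ injectively to the solutions of $I$, so
$|A|\le Z$.

Finally, we split $A$ according to the value
\[
r'=\min\bigl\{2n^2,\ \lfloor n(r-L(x))/\delta\rfloor\bigr\}\in\{0,\dots,2n^2\}.
\]
Fixing $r'$ takes at most two linear inequalities on the refined histogram,
and then $\hat c(x)\le r$ is equivalent to $c'(x)\le r'$. So each nonempty
part is the set of solutions of an instance with unary costs $c'$ and
budget $r'$. We add these parts to our list. Properties (a)--(c) hold, and
$J$ is at most a small quantity times $|I|^{O(1)}$.

\paragraph{Step 4: Sampling.}
We finish with the method of Karp, Luby, and Madras~\cite{klm}. Let
$H=\sum_j|A_j|$. In one trial, we pick $j$ with probability $|A_j|/H$ and
draw $x$ uniformly from $A_j$. We accept if $x$ is a solution of $I$ and
$j$ is the least index with $x\in A_j$. If $Z'$ solutions are covered, then
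we accept with probability $Z'/H$, which is at least $1/(2J)$ by (b) and
(c). So $H$ times the fraction of accepting trials, out of $O(J/\eps^2)$,
equals $Z'$ up to relative error $\eps/4$ with probability at least $9/10$.

By (a), Theorem~\ref{thm:det} approximates each $|A_j|$. It also lets us
sample from $A_j$: we fix the agents' options one at a time, with
probabilities proportional to the approximate numbers of completions. We
make the relative errors a sufficiently small constant multiple of
$\eps^2/(nJ)$. Then the whole sequence of trials is within total variation
distance $1/10$ of the ideal one, and $H$ is known up to relative error
$\eps/4$. Each call is fast, so the total time is
$f(\kappa)(|I|/\eps)^{O(1)}$.
\end{proof}

\section{Conclusions}

With few candidates and individual prices, counting briberies exactly is
hard for every nontrivial scoring rule, but counting them approximately is
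fixed-parameter tractable for every linear rule. The same is true of
winning probabilities. These are classification results: our function $f$
is at least doubly exponential in $m$, and it would be valuable to match
the single-exponential bounds known for the decision problem~\cite{kkm}.
Our lower bound relies on individual prices and says nothing about exact
counting with unit prices. We also do not know if Theorem~\ref{thm:main}
can be derandomized, or if Theorem~\ref{thm:det} extends to briberies of
cost exactly $r$.

\begin{thebibliography}{99}\small
\bibitem{bbf} Y.~Bachrach, N.~Betzler, P.~Faliszewski. Probabilistic possible winner determination. \emph{AAAI}, 2010.
\bibitem{bar} A.~Barvinok. A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed. \emph{Math. Oper. Res.} 19, 1994.
\bibitem{bh} D.~Baumeister, T.~Hogrebe. Complexity of election evaluation and probabilistic robustness. \emph{AAMAS}, 2020.
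\bibitem{bbfn} N.~Boehmer, R.~Bredereck, P.~Faliszewski, R.~Niedermeier. On the robustness of winners: Counting briberies in elections. arXiv:2010.09678, 2020.
\bibitem{nine} R.~Bredereck, J.~Chen, P.~Faliszewski, J.~Guo, R.~Niedermeier, G.~Woeginger. Parameterized algorithmics for computational social choice: Nine research challenges. arXiv:1407.2143, 2014.
\bibitem{chkx} J.~Chen, X.~Huang, I.~Kanj, G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J. Comput. Syst. Sci.} 72, 2006.
\bibitem{cmmz} L.~Chen, B.~Ma, Y.~Mao, G.~Zhang. Approximately counting knapsack solutions in almost linear time. arXiv:2611.41067, 2026.
\bibitem{cl} X.~Chen, K.~Liu. An FPRAS for counting common bases of two matroids. arXiv:2610.06724, 2026.
\bibitem{ddkt} C.~Daskalakis, A.~De, G.~Kamath, C.~Tzamos. A size-free CLT for Poisson multinomials and its applications. \emph{STOC}, 2016.
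\bibitem{dhkw} J.~De Loera, R.~Hemmecke, M.~K\"oppe, R.~Weismantel. Integer polynomial optimization in fixed dimension. \emph{Math. Oper. Res.} 31, 2006.
\bibitem{dks} I.~Diakonikolas, D.~Kane, A.~Stewart. The Fourier transform of Poisson multinomial distributions and its algorithmic applications. \emph{STOC}, 2016.
\bibitem{ds} B.~Dorn, I.~Schlotter. Multivariate complexity analysis of swap bribery. \emph{Algorithmica} 64, 2012.
\bibitem{dyer} M.~Dyer. Approximate counting by dynamic programming. \emph{STOC}, 2003.
\bibitem{efs} E.~Elkind, P.~Faliszewski, A.~Slinko. Swap bribery. \emph{SAGT}, 2009.
\bibitem{fg} J.~Flum, M.~Grohe. The parameterized complexity of counting problems. \emph{SIAM J. Comput.} 33, 2004.
\bibitem{ft} A.~Frank, \'E.~Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica} 7, 1987.
\bibitem{gkm} P.~Gopalan, A.~Klivans, R.~Meka, D.~\v{S}tefankovi\v{c}, S.~Vempala, E.~Vigoda. An FPTAS for \#Knapsack and related counting problems. \emph{FOCS}, 2011.
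\bibitem{gru} B.~Gr\"unbaum. Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific J. Math.} 10, 1960.
\bibitem{gur} L.~Gurvits. Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: One theorem for all. \emph{Electron. J. Combin.} 15, 2008.
\bibitem{haz} N.~Hazon, Y.~Aumann, S.~Kraus, M.~Wooldridge. On the evaluation of election outcomes under uncertainty. \emph{Artif. Intell.} 189, 2012.
\bibitem{jkms} K.~Jansen, S.~Kratsch, D.~Marx, I.~Schlotter. Bin packing with fixed number of bins revisited. \emph{J. Comput. Syst. Sci.} 79, 2013.
\bibitem{klm} R.~Karp, M.~Luby, N.~Madras. Monte-Carlo approximation algorithms for enumeration problems. \emph{J. Algorithms} 10, 1989.
\bibitem{kk} B.~Kenig, B.~Kimelfeld. Approximate inference of outcomes in probabilistic elections. \emph{AAAI}, 2019.
\bibitem{kkm} D.~Knop, M.~Kouteck\'y, M.~Mnich. Voting and bribing in single-exponential time. \emph{ACM Trans. Econ. Comput.} 8, 2020.
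\bibitem{len} H.~W.~Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8, 1983.
\bibitem{ms} B.~Morris, A.~Sinclair. Random walks on truncated cubes and sampling 0-1 knapsack solutions. \emph{SIAM J. Comput.} 34, 2004.
\bibitem{nn} C.~T.~Ng, K.~Nikodem. On approximately convex functions. \emph{Proc. Amer. Math. Soc.} 118, 1993.
\bibitem{oai} OpenAI. Approximate counting of common bases of two matroids. Preprint, github.com/openai/math, 2026.
\bibitem{wf} K.~Wojtas, P.~Faliszewski. Possible winners in noisy elections. \emph{AAAI}, 2012.
\end{thebibliography}

\appendix

\section{Missing Proofs from Section~\ref{sec:results}}

\subsection{Proof of Lemma~\ref{lem:lp}}\label{app:lp}

A \emph{fractional selection} $\varphi$ gives each agent $i$ a distribution
$(\varphi_{it})_{t\in O_i}$. We extend $h$ and $c$ linearly and consider
the system
\begin{equation}\label{eq:lp}
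h(\varphi)=z,\qquad c(\varphi)\le r .
\end{equation}
The transportation polytope is integral, so \eqref{eq:lp} is feasible if
and only if $N(z)>0$. If it is infeasible, then linear programming gives
$\lambda$ and $\mu\ge0$ such that
$\lambda\cdot(h(\varphi)-z)+\mu(r-c(\varphi))<0$ for all fractional
selections. Hence every selection $x$ of cost at most $r$ has
$\lambda\cdot h(x)<\lambda\cdot z$, as required.

Suppose that \eqref{eq:lp} is feasible, and let
$\mathcal H(\varphi)=\sum_{i,t}\varphi_{it}\ln(w_{it}/\varphi_{it})$. By
the Gibbs variational principle, applied to each agent,
\begin{equation}\label{eq:gibbs}
\ln U_{\lambda,\mu}(z)=\max_\varphi\bigl[\mathcal H(\varphi)+\lambda\cdot(h(\varphi)-z)+\mu(r-c(\varphi))\bigr],
\end{equation}
where the maximum is over all fractional selections. We replace each term
of $\mathcal H$ by a concave, piecewise linear, rational function with
polynomially many pieces that exceeds it by between $0$ and $1/|I|$ on
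$[0,1]$. Their sum $\hat{\mathcal H}$ satisfies
$\mathcal H\le\hat{\mathcal H}\le\mathcal H+1$.

Maximizing $\hat{\mathcal H}$ subject to \eqref{eq:lp} is a linear program.
Let $V$ be its value and let $(\lambda,\mu)$ be optimal dual multipliers
for \eqref{eq:lp}. By duality, $V$ is the right-hand side of
\eqref{eq:gibbs} with $\hat{\mathcal H}$ in place of $\mathcal H$. So
$\ln U_{\lambda,\mu}(z)\le V$. On the other hand, substituting the optimal
$\varphi$ into \eqref{eq:gibbs} shows that
$V\le1+\ln U_{\lambda',\mu'}(z)$ for every tilt $(\lambda',\mu')$. By
Lemma~\ref{lem:tight},
$U_{\lambda,\mu}(z)\le e\,|I|^{10T^3}N(z)\le\Gamma N(z)$. \qed

\subsection{Proof of Theorem~\ref{thm:det}}\label{app:det}

We write $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$. Let $R-1$ be the largest cost of
a selection. Since the costs are unary or zero, $R\le|I|+1$. Fix a tilt of
polynomial encoding length, with distribution $P$. Put
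$\gamma(j)=e^{-\mu(r-j)}$ for $j\le r$ and $\gamma(j)=0$ for $j>r$, and let
\[
\Psi(y)=\sum_{j=0}^{R-1}\gamma(j)\,P[h(x)=y,\ c(x)=j].
\]
By \eqref{eq:tilt}, $N(y)=U_{\lambda,\mu}(y)\Psi(y)$. The next lemma adapts
the Fourier sparsity argument of~\cite{dks,ddkt} to our setting, where the
cost adds one coordinate with a polynomial range.

\begin{lemma}\label{lem:fourier}
Let $\log(1/\delta)$ be small. There is a fast algorithm that computes a
polyhedron $B$ and a function
$\tilde\Psi(y)=\sum_k g_k\,\ee(\theta_k\cdot y)$ with the following
properties. The polyhedron and each rational vector $\theta_k$ have small
encoding length, and $|g_k|\le2$. For every histogram $y$, we have
$\Psi(y)\le\delta$ if $y\notin B$, and
$|\Psi(y)-\tilde\Psi(y)|\le\delta$ if $y\in B$.
\end{lemma}

\begin{proof}
We first round each $P_i$ to a rational distribution and each $\gamma(j)$
to a rational number in $[0,1]$, changing $\Psi$ by at most $\delta/3$. To
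do so, we subtract from the exponents $\lambda_t-\mu c_{it}$ of each agent
their maximum, and we treat very negative exponents as $-\infty$. We put
$P_i(t)=0$ and $c_{it}=0$ for $t\notin O_i$. Let $L\ge1$ be a small integer
with $(2T+R)e^{-L}\le\delta/3$.

\paragraph{The polyhedron.}
For distinct types, let $a_{st}=\sum_iP_i(s)P_i(t)$. Take a maximum-weight
spanning tree of the complete graph on $[T]$ with these weights, and root
it. For each non-root type $s$, let $s^+$ be its parent, $C_s$ its subtree,
$a_s=a_{ss^+}$, and $Y_s(y)=\sum_{t\in C_s}y_t$. The numbers $Y_s(y)$
determine the histogram $y$.

Under $P$, the variable $Y_s(h(x))$ is a sum of independent indicators. Its
variance is $\sum_{t\in C_s,\,t'\notin C_s}a_{tt'}\le T^2a_s$, because a
tree edge is a heaviest edge of its cut. By Bernstein's inequality, it
deviates from its mean by more than $4TL\sqrt{a_s+1}$ with probability at
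most $2e^{-L}$. The integers within this distance of the mean form an
interval, with $M_s\le9TL\sqrt{a_s+1}$ elements. Let $B$ require each
$Y_s(y)$ to lie in its interval. Then $P[h(x)\notin B]\le2Te^{-L}$, which
gives the claim for $y\notin B$.

\paragraph{Fourier inversion.}
Let $y\in B$. In the definition of $\Psi(y)$, we replace the event $h(x)=y$
by the event that $Y_s(h(x))\equiv Y_s(y)\pmod{M_s}$ for all $s$. This
changes the value by at most $P[h(x)\notin B]$. The new value is
\begin{equation}\label{eq:inv}
\frac1{R\prod_sM_s}\sum_{\psi,\xi}\chi(\psi,\xi)
\Bigl(\sum_{j=0}^{R-1}\gamma(j)\,\ee(-\psi j)\Bigr)\,
\ee\Bigl(-\sum_s\xi_sY_s(y)\Bigr).
\end{equation}
Here $\psi$ ranges over the multiples of $1/R$ in $[0,1)$, each $\xi_s$
ranges over the multiples of $1/M_s$ in $[0,1)$, and
\[
\chi(\psi,\xi)=\prod_i\sum_tP_i(t)\,\ee(\phi_{it}),\qquad
\phi_{it}=\psi c_{it}+\sum_{s:\,t\in C_s}\xi_s .
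\]
The squared modulus of the $i$-th factor is
\[
1-2\sum_{t<t'}P_i(t)P_i(t')\bigl(1-\cos2\pi(\phi_{it}-\phi_{it'})\bigr).
\]
Keeping only the pair $\{s,s^+\}$, we get
$|\chi(\psi,\xi)|\le\exp(-Q_s(\psi,\xi_s))$ for every non-root $s$, where
\[
Q_s(\psi,\xi_s)=\sum_iP_i(s)P_i(s^+)\bigl(1-\cos2\pi(\xi_s+\psi(c_{is}-c_{is^+}))\bigr).
\]

\paragraph{Few frequencies matter.}
For each $\psi$ and $s$, we evaluate $Q_s$ approximately at all $M_s$
points. We keep every $\xi_s$ with $Q_s\le L$ and no $\xi_s$ with $Q_s>2L$.
Suppose that $\xi_s$ and $\xi_s'$ are both kept. From the inequality
$1-\cos(\alpha-\beta)\le2(1-\cos\alpha)+2(1-\cos\beta)$, we get
\[
a_s\bigl(1-\cos2\pi(\xi_s-\xi_s')\bigr)\le8L .
\]
Now $1-\cos2\pi x\ge8\|x\|^2$, where $\|x\|$ is the distance to the nearest
integer. So, if $a_s>1$, at most $1+2M_s\sqrt{L/a_s}\le27TL^{3/2}$ values
are kept. If $a_s\le1$, then $M_s$ itself is at most $13TL$.

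Thus, for each $\psi$, only a small number of vectors $\xi$ have all their
coordinates kept. Every other vector has $|\chi(\psi,\xi)|\le e^{-L}$, so
deleting the corresponding terms changes \eqref{eq:inv} by at most
$Re^{-L}$. The remaining coefficients have modulus at most $1$. We compute
them with total error at most $\delta/3$, which gives $\tilde\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We apply Lemma~\ref{lem:cover} and let $C$ be the number of cells. If all
cells are void, we return $0$. A cell $S$ that is not void contributes
\[
\sum_{y\in S}N(y)=U_{\lambda,\mu}(z)\cdot X,\qquad
X=\sum_{y\in S}e^{-\lambda\cdot(y-z)}\Psi(y).
\]
Since $U_{\lambda,\mu}(z)\le\Gamma Z$, it suffices to compute
$U_{\lambda,\mu}(z)$ up to relative error $\eps/4$ and $X$ up to additive
error $\eps/(4\Gamma C)$.

For the first task, we evaluate $\ln U_{\lambda,\mu}(z)$, factoring out the
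largest exponent of each agent exactly. We can exponentiate the result
because $N(z)\le U_{\lambda,\mu}(z)\le\Gamma N(z)$.

For the second task, note that $S$ has at most $(n+1)^T$ points and that
$e^{-\lambda\cdot(y-z)}\le1$ on $S$. We apply Lemma~\ref{lem:fourier} with
$\delta=\eps/(8\Gamma C(n+1)^T)$. It remains to approximate, for each
vector $\theta=\theta_k$, the sum
\[
\sum_{y\in S\cap B}e^{-\lambda\cdot(y-z)}\,\ee(\theta\cdot y)
\]
up to an additive error $\delta'$ with $\log(1/\delta')$ small.

Let $L'$ be a small integer with $(n+1)^Te^{-L'}\le\delta'/2$. We discard
the points with $\lambda\cdot(y-z)>L'$ by adding one shortened inequality.
We also add an integer variable $v$ with $0\le\theta\cdot y-v<1$, and make
the strict inequality non-strict by clearing denominators. Each $y$
determines $v$. The summand is now $\exp(\zeta)$, where
\[
\zeta=-\lambda\cdot(y-z)+2\pi\sqrt{-1}\,(\theta\cdot y-v)
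\]
is affine in $(y,v)$ and $|\zeta|\le L'+7$ at all remaining points. We
replace $2\pi$ by a rational approximation and $\exp$ by a Taylor
polynomial of small degree, changing each summand by at most
$\delta'/(2(n+1)^T)$.

After parameterizing the residue class of $S$, we have to sum a polynomial
of small degree over the integer points of a polytope of dimension at most
$T+1$ and small encoding length. The polynomial has a small number of
monomials, and its coefficients can be computed fast. We sum each monomial
by (T2) and combine the results in exact arithmetic. The whole computation
is fast.
\end{proof}

\end{document}
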